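\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\title[Minkowski valuations under volume constraints: a short proof]{A short proof of the classification of Minkowski valuations under volume constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
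Abardia-Ev\'equoz, Colesanti, and Saor\'in G\'omez showed that a continuous, translation invariant Minkowski valuation which preserves volume up to constant factors is, modulo translations, either $1$-homogeneous or of the form $K\mapsto L+V_n(K)S$, with $L$ of dimension $n-1$ and $S$ a segment. We give a short proof of this theorem. On parallelotopes it follows from a basis exchange argument, and it extends to all convex bodies because a non-negative valuation that vanishes on parallelotopes is zero. From the theory of valuations we use only McMullen's decomposition and Hadwiger's characterization of the volume.
\end{abstract}

\maketitle

\section{Introduction}

Many affine isoperimetric inequalities compare the volume of a convex body with the volume of a second body constructed from it. Let $\K^n$ be the set of convex bodies (non-empty compact convex sets) in $\R^n$, and let $V_n$ be the volume. For the difference body $DK=K+(-K)$, the inequalities of Brunn--Minkowski and of Rogers and Shephard \cite{RS} give
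\[
2^nV_n(K)\le V_n(DK)\le\binom{2n}{n}V_n(K),\quad\forall K\in\K^n.
\]
One may ask how much an estimate of this kind reveals about the operator that satisfies it.

A natural setting for the question is that of valuations. A map $\varphi$ from $\K^n$ to an Abelian semigroup is a \emph{valuation} if
\[
\varphi(K\cup M)+\varphi(K\cap M)=\varphi(K)+\varphi(M)
\]
whenever $K$, $M$, and $K\cup M$ belong to $\K^n$. When the semigroup is $\K^n$ with the Minkowski addition, one speaks of a \emph{Minkowski valuation}. We write $\MVal$ for the set of Minkowski valuations that are translation invariant and continuous in the Hausdorff metric. Ludwig singled out the difference body within this class by its covariance.

\begin{known}[\cite{Ludwig}]
For $n\ge2$, the elements of $\MVal$ that commute with $\SL(n)$ are the non-negative multiples of $D$.
\end{known}

In \cite{AS,ACSadd,ACS}, volume estimates are used in such characterizations, alongside covariance or in its place.

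\begin{definition}[\cite{ACSadd}]
An operator $\Phi:\K^n\to\K^n$ satisfies the \emph{volume constraint} (VC) if, for some $c,C>0$,
\begin{equation}\tag{VC}
cV_n(K)\le V_n(\Phi(K))\le CV_n(K),\quad\forall K\in\K^n.
\end{equation}
\end{definition}

\subsection{Results of the present paper}
Our purpose is to give a short proof of the main theorem of Abardia-Ev\'equoz, Colesanti, and Saor\'in G\'omez \cite{ACS}, in which no covariance is assumed.

\begin{theorem}[\cite{ACS}]\label{main}
Let $n\ge2$ and let $\Phi\in\MVal$ satisfy (VC). Then $\Phi$ has exactly one of the following two forms, in which $p:\K^n\to\R^n$ is a continuous and translation invariant valuation:
\begin{enumerate}\itemsep4pt
\item[\emph{(i)}] $\Phi(K)=\Phi_1(K)+p(K)$ for all $K\in\K^n$, where $\Phi_1\in\MVal$ is homogeneous of degree $1$;
\item[\emph{(ii)}] $\Phi(K)=L+V_n(K)S+p(K)$ for all $K\in\K^n$, where $L$ is a convex body of dimension $n-1$, $S$ is a segment, and $\dim(L+S)=n$.
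\end{enumerate}
\end{theorem}

The symmetric version comes out of the same proof.

\begin{theorem}[\cite{ACS}]\label{sym}
If, in Theorem~\ref{main}, every $\Phi(K)$ is symmetric about the origin, then one can take $p=0$, and in case \emph{(ii)} the bodies $L$ and $S$ are then symmetric about the origin.
\end{theorem}

The only earlier proof known to us is the original one \cite[Sections 3--5]{ACS}. It uses mixed volumes of differences of support functions, the expansion of Minkowski valuations on zonoids by Parapatits and Schuster \cite{PS}, and vanishing theorems \cite{Klain,SS} that rest on the Klain--Schneider description of simple valuations. After a case analysis on zonotopes, it removes the intermediate homogeneous components by several inductions on the degree. Case (ii) is obtained first for symmetric images, and then in general with the help of the Rogers--Shephard inequality.

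None of these tools is needed below. We translate $\Phi(K)$ so that it contains the origin, which makes its support function non-negative, and argue in two steps.
\begin{enumerate}\itemsep3pt
\item The image of a parallelotope is a sum of convex bodies, one for each subset of its generating vectors. By (VC) and basis exchange, the subsets with a non-zero body are pairwise disjoint. Tilting one vector shows that such a subset has $0$, $1$, or $n$ elements. This gives the theorem on parallelotopes.
\item A non-negative continuous valuation that vanishes on parallelotopes is zero. This carries both cases over to all convex bodies.
\end{enumerate}

Several of the ideas have predecessors. From \cite{ACS} we take the plan of testing $\Phi$ on parallelotopes and changing one generating vector. Lemma~\ref{count} corresponds to Claims 1 and 2 in the proof of \cite[Theorem 3.1]{ACS}, and a simplex is completed to a parallelotope in \cite[Lemmas 4.2 and 4.3]{ACS}, in the spirit of Lemma~\ref{zero}. Lemma~\ref{expansion} is an elementary case of the expansion in \cite{PS}; we prove it by the standard argument for boxes (cf.\ \cite[Chapter 4]{KR}). The passage from Minkowski valuations to non-negative real ones appears in \cite{PS}, and the special role of the lowest and highest homogeneous components in \cite{SS}. Lemma~\ref{zero} rests on the classical remark that a non-negative simple valuation is monotonic on polytopes. What we add is the exchange and tilting argument of the first step, and the observation that non-negativity suffices for the second.

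Section~\ref{prelim} contains the background. Sections~\ref{dich} and~\ref{nonneg} correspond to the two steps and are independent of each other. They are combined in Section~\ref{proofs}. Two examples in Section~\ref{examples} illustrate the argument.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $n\ge2$. For $A\subset\R^n$, we denote by $\lin A$ its linear hull and by $A^\perp$ the orthogonal complement of $\lin A$. For a linearly independent set $I\subset\R^n$ we put $P_I=\sum_{v\in I}[0,v]$, with $P_\emptyset=\{0\}$. If $X$ is a basis of $\R^n$, $t=(t_v)_{v\in X}\in[0,\infty)^X$, and $I\subset X$, we put
\[
P_X(t)=\sum_{v\in X}[0,t_vv],\qquad t^I=\prod_{v\in I}t_v,\qquad t^\emptyset=1.
\]
A \emph{parallelotope} is a translate of some $P_X(t)$. It may have any dimension from $0$ to $n$.

\subsection{Convex bodies}
The facts in this subsection can be found in \cite{Schneider}. The support function of $K\in\K^n$ is $h(K,u)=\max_{x\in K}\langle x,u\rangle$, $u\in\R^n$. The map $K\mapsto h(K,\cdot)$ is a bijection from $\K^n$ onto the sublinear functions on $\R^n$, and it respects sums and non-negative multiples. Moreover, $h(K,\cdot)\ge0$ if and only if $0\in K$. Polytopes are dense in $\K^n$.

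The \emph{Steiner point} of $K$ is
\[
s(K)=\frac1{\kappa_n}\int_{\mathbb S^{n-1}}h(K,u)\,u\,du,
\]
where $\kappa_n$ is the volume of the unit ball. It is continuous in $K$ and satisfies $s(K+M)=s(K)+s(M)$ and $s(K)\in K$. If $K=-K$, then $s(K)=0$.

\subsection{Valuations}
Let $\Val$ be the space of continuous and translation invariant real-valued valuations. Its subspace $\Val_j$ consists of those $\mu$ with $\mu(\lambda K)=\lambda^j\mu(K)$ for all $K\in\K^n$ and $\lambda>0$. Letting $\lambda\to0$ shows that the elements of $\Val_0$ are constant. We use two classical theorems (see also \cite[Sections 6.3 and 6.4]{Schneider}).

\begin{theorem}[McMullen \cite{McMullen}]\label{mcm}
Every $\mu\in\Val$ can be written uniquely as $\mu=\mu_0+\dots+\mu_n$ with $\mu_j\in\Val_j$.
\end{theorem}

\begin{theorem}[Hadwiger {\cite[p.~79]{Hadwiger}}]\label{had}
Every element of $\Val_n$ is a multiple of $V_n$.
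\end{theorem}

If $\Psi\in\MVal$ and $u\in\R^n$, then $h(\Psi(\cdot),u)\in\Val$. We denote its homogeneous components by $f_j(\cdot,u)\in\Val_j$, so that
\begin{equation}\label{components}
h(\Psi(\lambda K),u)=\sum_{j=0}^n\lambda^jf_j(K,u),\quad\forall K\in\K^n,\ \lambda>0.
\end{equation}
We call $\Psi\in\MVal$ \emph{non-negative} if $0\in\Psi(K)$ for all $K\in\K^n$, that is, if all the valuations $h(\Psi(\cdot),u)$ are non-negative.

\section{Dichotomy for the image of a parallelotope}\label{dich}

In this section we obtain the classification on parallelotopes.

\begin{theorem}\label{dichotomy}
Let $\Psi\in\MVal$ be non-negative and satisfy (VC). Then one of the following holds:
\begin{enumerate}\itemsep3pt
\item[\emph{(a)}] $\Psi(\lambda P)=\lambda\Psi(P)$ for every parallelotope $P$ and every $\lambda>0$;
\item[\emph{(b)}] there are $L,S\in\K^n$, both containing the origin, with $\dim L=n-1$, $\dim S=1$, and $\dim(L+S)=n$, such that $\Psi(P)=L+V_n(P)S$ for every parallelotope $P$.
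\end{enumerate}
\end{theorem}

We fix such a $\Psi$ for the rest of the section.

\begin{lemma}\label{expansion}
For every linearly independent set $I\subset\R^n$, the function $f_{|I|}(P_I,\cdot)$ is the support function of a convex body $A_I$ containing the origin. For every basis $X$,
\begin{equation}\label{exp}
\Psi(P_X(t))=\sum_{I\subset X}t^IA_I,\quad\forall t\in[0,\infty)^X.
\end{equation}
\end{lemma}

\begin{proof}
Fix a basis $X$ and $u\in\R^n$, and regard $h(\Psi(P_X(t)),u)$ as a function $g$ of one variable $t_v$. Cut the parallelotope with $t_v=a+b$ into translates of those with $t_v=a$ and $t_v=b$. The two pieces meet in a translate of the one with $t_v=0$, so
\[
g(a+b)+g(0)=g(a)+g(b),\quad\forall a,b\ge0.
\]
As $g$ is continuous, it is affine. This holds for each variable, and therefore
\[
h(\Psi(P_X(t)),u)=\sum_{I\subset X}t^Ia_I(u)
\]
for certain real numbers $a_I(u)$. Take $t_v=\lambda$ for $v\in I$ and $t_v=0$ otherwise. Comparison with \eqref{components} gives
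\[
f_{|I|}(P_I,u)=a_I(u)=\lim_{\lambda\to\infty}\lambda^{-|I|}h(\Psi(\lambda P_I),u).
\]
The limit is non-negative and sublinear in $u$. Since every linearly independent set is contained in a basis, both assertions follow.
\end{proof}

The next lemma is the only place where (VC) is needed.

\begin{lemma}\label{count}
For every basis $X$ and every $v\in X$,
\[
\sum_{I\subset X}\dim A_I=n\qquad\text{and}\qquad\sum_{I\subset X,\ v\in I}\dim A_I=1.
\]
\end{lemma}

\begin{proof}
By the lower bound in (VC), the body $\Psi(P_X)=\sum_{I\subset X}A_I$ has dimension $n$. Hence there are a basis $x_1,\dots,x_n$ of $\R^n$ and sets $I_1,\dots,I_n\subset X$, not necessarily distinct, with $x_j\in A_{I_j}$. We claim that every such choice satisfies the identity of monomials
\begin{equation}\label{monomial}
t^{I_1}\cdots t^{I_n}=t^X.
\end{equation}
Indeed, all summands in \eqref{exp} contain the origin, so $\Psi(P_X(t))$ contains the simplex with vertices $0,t^{I_1}x_1,\dots,t^{I_n}x_n$. The upper bound in (VC) yields
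\[
\frac{|\det(x_1,\dots,x_n)|}{n!}\,t^{I_1}\cdots t^{I_n}\le C\,V_n(P_X)\,t^X,\quad\forall t\in(0,\infty)^X.
\]
Letting one variable tend to $0$ and to $\infty$, we see that it has the same exponent on both sides. This proves \eqref{monomial}.

Now let $J\subset X$ and $x\in A_J$, and expand $x$ in the basis $x_1,\dots,x_n$. If the coefficient of $x_j$ is not zero, then exchanging $x_j$ for $x$ gives another basis. So \eqref{monomial} remains true with $J$ in place of $I_j$, which forces $I_j=J$. Hence $\lin A_J$ is spanned by the $x_j$ with $I_j=J$, and
\[
\dim A_J=\#\{j:I_j=J\}.
\]
The sum of these numbers over all $J\subset X$ is $n$. Their sum over the sets $J$ containing $v$ is the exponent of $t_v$ in \eqref{monomial}, which is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
We first show that
\begin{equation}\label{middle}
A_I=\{0\}\quad\text{whenever }2\le|I|\le n-1.
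\end{equation}
Suppose that this fails for $I=\{v_1,\dots,v_k\}$, so that $f_k(P_I,u)>0$ for some $u$. As $k<n$, there are vectors $w\notin\lin I$ arbitrarily close to $v_k$. Put $J=\{v_1,\dots,v_{k-1},w\}$. If $w$ is close enough to $v_k$, then $f_k(P_J,u)>0$ by continuity, and so $A_J\ne\{0\}$. Extend $I\cup\{w\}$ to a basis $X$. The sets $I$ and $J$ are distinct subsets of $X$, and both contain $v_1$ because $k\ge2$. This contradicts the second identity of Lemma~\ref{count}, and \eqref{middle} follows.

Put $L=A_\emptyset$, and let $S$ be the body $A_X$ that belongs to the standard basis. By Theorem~\ref{had} applied to $f_n(\cdot,u)$, we have $A_X=V_n(P_X)S$ for every basis $X$. Thus \eqref{exp} reduces to
\begin{equation}\label{three}
\Psi(P_X(t))=L+\sum_{v\in X}t_vA_{\{v\}}+V_n(P_X(t))\,S,
\end{equation}
and Lemma~\ref{count} says that, for every basis $X$,
\[
\dim L+\sum_{v\in X}\dim A_{\{v\}}+\dim S=n,\qquad \dim A_{\{v\}}+\dim S=1\quad(v\in X).
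\]
If $\dim S=0$, then every $A_{\{v\}}$ has dimension $1$ and $\dim L=0$. Hence $L=S=\{0\}$, and \eqref{three} gives (a). Otherwise $\dim S=1$, every $A_{\{v\}}$ is $\{0\}$, and $\dim L=n-1$. Then \eqref{three} gives (b); note that $L+S=\Psi([0,1]^n)$ has dimension $n$.
\end{proof}

\section{On the McMullen decomposition of non-negative valuations}\label{nonneg}

We show that two properties of a non-negative valuation, vanishing and homogeneity, can be tested on parallelotopes.

\begin{lemma}\label{zero}
If $\mu\in\Val$ is non-negative and vanishes on all parallelotopes, then $\mu=0$.
\end{lemma}

\begin{proof}
By continuity, it suffices to show that $\mu(Q)=0$ for every polytope $Q$. We use induction on $\dim Q$. Points are parallelotopes, so let $\dim Q\ge1$. Inside the affine hull of $Q$, choose a parallelotope $R_0\supset Q$, and write $Q=H_1^+\cap\dots\cap H_m^+$. Here $H_i$ is the affine hull of a facet of $Q$, and $H_i^\pm$ are the closed half-spaces it bounds. Put $R_i=R_{i-1}\cap H_i^+$. Then
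\[
\mu(R_i)+\mu(R_{i-1}\cap H_i^-)=\mu(R_{i-1})+\mu(R_{i-1}\cap H_i).
\]
The last term is zero by the induction hypothesis, so $\mu(R_i)\le\mu(R_{i-1})$. Consequently, $0\le\mu(Q)=\mu(R_m)\le\mu(R_0)=0$.
\end{proof}

A non-negative valuation may have homogeneous components that take negative values \cite{PW}. This cannot happen for the lowest and the highest one, and these are all we need.

\begin{lemma}\label{homog}
Let $\mu\in\Val$ be non-negative and let $k\in\{0,\dots,n\}$. If $\mu(\lambda P)=\lambda^k\mu(P)$ for all parallelotopes $P$ and all $\lambda>0$, then $\mu\in\Val_k$.
\end{lemma}

\begin{proof}
Assume that $\mu\ne0$, and write $\mu=\mu_0+\dots+\mu_n$ as in Theorem~\ref{mcm}. Comparing coefficients of $\lambda$, we see that $\mu_j$ vanishes on parallelotopes for $j\ne k$. Let $l$ and $m$ be the smallest and the largest index of a non-zero component. For every $K\in\K^n$,
\[
\mu_l(K)=\lim_{\lambda\to0^+}\lambda^{-l}\mu(\lambda K)\ge0,\qquad
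\mu_m(K)=\lim_{\lambda\to\infty}\lambda^{-m}\mu(\lambda K)\ge0.
\]
By Lemma~\ref{zero}, neither $\mu_l$ nor $\mu_m$ vanishes on all parallelotopes. Hence $l=m=k$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{sym}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The two forms exclude each other, since $\Phi(\{0\})$ is a point in case (i) and has dimension $n-1\ge1$ in case (ii).

Define $p(K)=s(\Phi(K))$ and $\Psi(K)=\Phi(K)-p(K)$. The Steiner point is continuous and additive, so $p$ is a continuous and translation invariant valuation, and $\Psi\in\MVal$. Clearly $\Psi$ satisfies (VC), and it is non-negative because $p(K)\in\Phi(K)$. Thus Theorem~\ref{dichotomy} applies to $\Psi$.

In case (a), Lemma~\ref{homog} shows that $h(\Psi(\cdot),u)\in\Val_1$ for every $u\in\R^n$. This is (i), with $\Phi_1=\Psi$.

In case (b), we have $\R^n=\lin L\oplus\lin S$, and hence $\R^n=S^\perp\oplus L^\perp$. Fix $u\in\R^n$ and write $u=u'+u''$ with $u'\in S^\perp$ and $u''\in L^\perp$. Then $h(L,u')=h(L,u)$, $h(S,u'')=h(S,u)$, and $h(S,u')=h(L,u'')=0$. So, if $K$ is a parallelotope,
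\begin{equation}\label{two}
h(\Psi(K),u')=h(L,u)\qquad\text{and}\qquad h(\Psi(K),u'')=V_n(K)h(S,u).
\end{equation}
By Lemma~\ref{homog}, $h(\Psi(\cdot),u')\in\Val_0$ and $h(\Psi(\cdot),u'')\in\Val_n$. The first valuation is therefore constant, and the second is a multiple of the volume by Theorem~\ref{had}. Hence \eqref{two} holds for all $K\in\K^n$. As support functions are subadditive, the valuation
\[
\mu(K)=h(L,u)+V_n(K)h(S,u)-h(\Psi(K),u)
\]
is non-negative. It vanishes on parallelotopes by (b), so it is zero by Lemma~\ref{zero}. Since $u$ was arbitrary, $\Psi(K)=L+V_n(K)S$ for all $K\in\K^n$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sym}]
Now $p(K)=s(\Phi(K))=0$ for all $K$. In case (ii), the bodies $L=\Phi(\{0\})$ and $L+S=\Phi([0,1]^n)$ have even support functions, and therefore so does $S$.
\end{proof}

\begin{remark}
The proof uses (VC) only through the inequalities $0<V_n(\Phi(P))\le CV_n(P)$ for $n$-dimensional parallelotopes $P$, so both theorems hold under this assumption. Also, Theorem~\ref{mcm} applied to the coordinates of $p$ splits $p$ into homogeneous valuations. This yields the more explicit formulas of \cite[Theorems 5.1 and 5.2]{ACS}.
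\end{remark}

\section{Examples}\label{examples}

The first example shows that the proof of Theorem~\ref{dichotomy} has to use more than one basis. The second shows that the sign condition in Section~\ref{nonneg} cannot be dropped.

\begin{example}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Let $\alpha(K)$ be the area of the orthogonal projection of $K$ onto $\lin\{e_1,e_2\}$, and let $\beta(K)$ be the width of $K$ in the direction $e_3$. Then
\[
\Psi(K)=\alpha(K)[0,e_1]+\beta(K)[0,e_2]+[0,e_3]
\]
defines a non-negative element of $\MVal$ that preserves the volume of every box with edges parallel to the axes. It has neither of the forms in Theorem~\ref{main}, because $\dim\Psi(\{0\})=1$.
\end{example}

\begin{example}
For $u\in\R^n$, the valuation $\mu(K)=h(K-s(K),u)-h(K-s(K),-u)$ belongs to $\Val_1$. It vanishes on all centrally symmetric bodies, and in particular on parallelotopes. Since a triangle is not centrally symmetric, $\mu\ne0$ for a suitable $u$. Thus, without non-negativity, Lemma~\ref{zero} fails for $\mu$ and Lemma~\ref{homog} fails for $\mu+V_n$.
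\end{example}

\begin{thebibliography}{99}

\bibitem{ACSadd}
Judit Abardia-Ev\'equoz, Andrea Colesanti, and Eugenia Saor\'in G\'omez.
\newblock Minkowski additive operators under volume constraints.
\newblock \emph{J. Geom. Anal.}, 28:2422--2455, 2018.

\bibitem{ACS}
Judit Abardia-Ev\'equoz, Andrea Colesanti, and Eugenia Saor\'in G\'omez.
\newblock Minkowski valuations under volume constraints.
\newblock \emph{Adv. Math.}, 333:118--158, 2018. Statements are numbered as in arXiv:1602.03438.

\bibitem{AS}
Judit Abardia-Ev\'equoz and Eugenia Saor\'in G\'omez.
\newblock The role of the Rogers--Shephard inequality in the characterization of the difference body.
\newblock arXiv:1602.00967.

\bibitem{Hadwiger}
Hugo Hadwiger.
\newblock \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}.
\newblock Springer, Berlin, 1957.

\bibitem{Klain}
Daniel A. Klain.
\newblock Even valuations on convex bodies.
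\newblock \emph{Trans. Amer. Math. Soc.}, 352:71--93, 2000.

\bibitem{KR}
Daniel A. Klain and Gian-Carlo Rota.
\newblock \emph{Introduction to geometric probability}.
\newblock Cambridge University Press, Cambridge, 1997.

\bibitem{Ludwig}
Monika Ludwig.
\newblock Minkowski valuations.
\newblock \emph{Trans. Amer. Math. Soc.}, 357:4191--4213, 2005.

\bibitem{McMullen}
Peter McMullen.
\newblock Valuations and Euler-type relations on certain classes of convex polytopes.
\newblock \emph{Proc. London Math. Soc. (3)}, 35:113--135, 1977.

\bibitem{PS}
Lukas Parapatits and Franz E. Schuster.
\newblock The Steiner formula for Minkowski valuations.
\newblock \emph{Adv. Math.}, 230:978--994, 2012.

\bibitem{PW}
Lukas Parapatits and Thomas Wannerer.
\newblock On the inverse Klain map.
\newblock \emph{Duke Math. J.}, 162:1895--1922, 2013.

\bibitem{RS}
Claude A. Rogers and Geoffrey C. Shephard.
\newblock The difference body of a convex body.
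\newblock \emph{Arch. Math.}, 8:220--233, 1957.

\bibitem{Schneider}
Rolf Schneider.
\newblock \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition.
\newblock Cambridge University Press, Cambridge, 2014.

\bibitem{SS}
Rolf Schneider and Franz E. Schuster.
\newblock Rotation equivariant Minkowski valuations.
\newblock \emph{Int. Math. Res. Not.}, Art. ID 72894, 20 pp., 2006.

\end{thebibliography}

\end{document}
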